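\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal dissipation rates for arbitrary shear profiles]{Optimal dissipation rates for passive scalars with fractional dissipation and arbitrary shear profiles}
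\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dissipation time of a passive scalar in an arbitrary bounded shear flow on $\T^2$, for fractional dissipation of any order, up to constants that depend only on this order. For profiles whose critical points have finite order, we also find the optimal constant in the exponential decay rate.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a passive scalar that is transported by a shear flow and damped by fractional dissipation,
\begin{equation}\label{eq:full}
\pa_t\rho+u(y)\pa_x\rho=-\nu(-\Delta_x)^\gamma\rho-\nu(-\Delta_y)^\gamma\rho,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
together with the hypoelliptic version
\begin{equation}\label{eq:hypo}
\pa_t\eta+u(y)\pa_x\eta=-\nu(-\Delta_y)^\gamma\eta,\qquad \eta|_{t=0}=\eta_0 .
\end{equation}
Here $(x,y)\in\T\times\T^d$ and $\T=\R/2\pi\mathbb Z$. The main case is $d=1$. The profile $u$ is real, and $\gamma$ and $\nu$ are positive numbers. The $x$-average of a solution does not feel the flow, so we always impose
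\begin{equation}\label{eq:avg}
\int_\T\rho_0(x,y)\,dx=\int_\T\eta_0(x,y)\,dx=0 .
\end{equation}
For $d=1$ and an integer $m\ge2$, we say that $u\in C^m(\T)$ is \emph{of type $m$} if $u',\dots,u^{(m-1)}$ have a common zero while $u',\dots,u^{(m)}$ do not. Thus $m-1$ is the maximal vanishing order of $u'$.

For $\gamma=1$ and smooth profiles of type $m$, J. Bedrossian and M. Coti Zelati \cite{BCZ} proved decay at the enhanced rate $\nu^{m/(m+2)}$, up to a logarithm. D. Wei \cite{Wei} removed the logarithm, and M. Coti Zelati and T. Drivas \cite{CD} showed that the exponent is optimal. Higher dimensional cross sections are studied in \cite{ABN,CG}.

For fractional dissipation, a first estimate appeared in \cite{CDE}. S. He \cite{He} then proved that, for $d=1$, profiles of type $m$ and small $\nu$,
\begin{equation}\label{eq:He}
\|\eta(t)\|_2\le C\|\eta_0\|_2\exp\big(-\delta_{ED}\,\nu^{\frac m{m+2\gamma}}|\log\nu|^{-\beta(\gamma)}t\big),\qquad \gamma\in(1/2,2],
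\end{equation}
where $\delta_{ED}>0$ is a small constant and $\beta(\gamma)$ vanishes for $\gamma\geq1$. He conjectured that the exponent persists for $\gamma\le1/2$. For the isotropic operator $(-\Delta)^\gamma$ with $0<\gamma<1$, this rate was obtained without a logarithm by H. Li and W. Zhao \cite{LZ} when $m=2$, and by B. Niu, B. Shi and W. Wang \cite{NSW} for every $m$.

Beyond profiles of finite type, the results we know of concern $\gamma=1$. Wei \cite{Wei} gave a lower bound for the rate of any continuous profile on $\T$. Particular classes of rough or degenerate profiles are treated in \cite{CCW,GG,GLM,RR}, in several cases with matching bounds.

Two questions remain. What is the rate when nothing is assumed about $u$? And what is the best constant $\delta_{ED}$ in \eqref{eq:He}? We answer both for every $\gamma>0$.

Write $A=(-\Delta_y)^\gamma$. The $k$-th Fourier mode in $x$ of a solution to \eqref{eq:hypo} evolves by
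\begin{equation}\label{eq:k}
\pa_t\widehat\eta_k+H_{\nu,k}\widehat\eta_k=0,\qquad H_{\nu,k}=\nu A+iku(y),\qquad k\ne0 .
\end{equation}
For \eqref{eq:full} the solution is multiplied by $e^{-\nu|k|^{2\gamma}t}$. For a length $0<\ell\le2\pi$ set
\[
[f]=\|A^{1/2}f\|_2,\qquad \|f\|_\ell^2=\ell^{-2\gamma}\|f\|_2^2+[f]^2 .
\]
To measurable sets $F,\Omega\subset\T^d$ we attach a capacity and a Taylor dispersion coefficient:
\begin{align*}
\capa_\ell(F)&=\inf\big\{\|p\|_\ell^2:\ p\in H^\gamma(\T^d)\text{ real},\ p\ge1\text{ a.e. on }F\big\},\\
\cT(\Omega)&=\sup\Big\{\Big|\int u\phi\,dy\Big|^2:\ \phi\in H^\gamma(\T^d),\ \phi=0\text{ a.e. outside }\Omega,\ \int\phi\,dy=0,\ [\phi]\le1\Big\}.
\end{align*}
Let $Q$ range over the axis-parallel cubes of side $\ell$, with $Q=\T^d$ if $\ell=2\pi$. Define
\begin{equation}\label{eq:R}
\cR_\ell=\inf_Q\ \inf_{F\subset Q}\ \frac1{|Q|}\Big(\nu\capa_\ell(F)+\frac{k^2}\nu\,\cT(Q\setminus F)\Big),\qquad
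\cR(\nu,k)=\sup_{0<\ell\le2\pi}\cR_\ell .
\end{equation}
The first term is the cost of keeping the scalar away from $F$. The second is the rate of Taylor dispersion in the rest of the cube.

Our first main theorem says that $\cR^{-1}$ is the dissipation time of every shear flow.

\begin{theorem}\label{thm:1}
Let $d\in\{1,2\}$ and $\gamma>0$. More generally, let $d\geq1$ and assume that $\gamma\le1$ or $\gamma>d/2$. There is a constant $C=C(\gamma,d)$ such that for every real $u\in L^\infty(\T^d)$, every $\nu>0$ and every $k\ne0$,
\begin{equation}\label{eq:main1}
1-C\,\cR(\nu,k)\,t\ \le\ \|e^{-tH_{\nu,k}}\|_{L^2\to L^2}\ \le\ \exp\Big(\frac\pi2-\frac{\cR(\nu,k)}C\,t\Big),\qquad t\ge0 .
\end{equation}
On data satisfying \eqref{eq:avg}, the solution operator of \eqref{eq:hypo} obeys the same bounds with $k=1$. So does the solution operator of \eqref{eq:full} multiplied by $e^{\nu t}$.
\end{theorem}

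\begin{rmk}
If $\gamma>d/2$, every subset of $Q$ of positive measure has capacity comparable to $\ell^{d-2\gamma}$; see \eqref{eq:chi} and \eqref{eq:alg}. In this case
\begin{equation}\label{eq:simple}
\cR(\nu,k)\approx\sup_{0<\ell\le2\pi}\min\Big\{\frac\nu{\ell^{2\gamma}},\ \frac{k^2}\nu\inf_Q\frac{\cT(Q)}{|Q|}\Big\}.
\end{equation}
For $d=\gamma=1$ and $\ell<2\pi$ one has $\cT(Q)=\inf_{c_1,c_2}\int_Q|U-c_1-c_2y|^2dy$, where $U'=u$. This is the quantity in Wei's criterion \cite{Wei}. So for $d=\gamma=1$ the second inequality in \eqref{eq:main1} is essentially his, and the first one shows that it is always sharp.
\end{rmk}

\begin{rmk}
The capacity cannot be dropped when $d=1$ and $\gamma\le1/2$, the range left open in \cite{He}. Take $\nu=k=1$ and $u=h^{-1}\mathbf 1_{[0,h]}$ with $h$ small. Testing with $\cos y$ shows that the right side of \eqref{eq:simple} is bounded below. On the other hand, $\cR_\ell=0$ for $\ell\le\pi$, and the choice $F=Q\cap[0,h]$ gives $\cR_\ell\le\capa_\pi([0,h])$ for $\ell>\pi$. This tends to $0$ as $h\to0$.
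\end{rmk}

\begin{rmk}
The range $1<\gamma\le d/2$, which occurs only for $d\ge3$, is not treated here. For the isotropic operator $(-\Delta_{x,y})^\gamma$, estimate \eqref{eq:main1} holds with $\nu|k|^{2\gamma}+\cR$ in place of $\cR$; see Remark \ref{rmk:iso}.
\end{rmk}

For many profiles the formula \eqref{eq:R} is easy to evaluate.

\begin{cor}\label{cor}
Let $d=1$, $\gamma>0$, $u\in C(\T)$, and let $\omega(\ell)$ be the minimum of $\osc_Iu$ over intervals $I$ of length $\ell$. Assume one of the following:
\begin{itemize}
\item[a)] $\T$ is a union of finitely many intervals on each of which $u$ is strictly monotone;
\item[b)] $C_0^{-1}|I|^\alpha\le\osc_Iu\le C_0|I|^\alpha$ for all intervals $I$, with some $\alpha\in(0,1]$ and $C_0\geq1$.
\end{itemize}
For small $\nu/|k|$, let $\ell_*$ be the solution of $|k|\omega(\ell_*)=\nu\ell_*^{-2\gamma}$. Then $\cR(\nu,k)\approx\nu\ell_*^{-2\gamma}$, with constants depending on $u$ and $\gamma$.
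\end{cor}

In case b) the rate is $\nu^{\frac\alpha{\alpha+2\gamma}}|k|^{\frac{2\gamma}{\alpha+2\gamma}}$. Case a) allows critical points of infinite order. For example, $u=\exp(-1/|\sin(y/2)|)$ has rate $\nu\log^{2\gamma}(|k|/\nu)$.

The second main theorem identifies the optimal $\delta_{ED}$. Let $d=1$ and let $u$ be of type $m$. The common zeros of $u',\dots,u^{(m-1)}$ are simple zeros of $u^{(m-1)}$, so there are finitely many of them. Call them $y_1,\dots,y_N$ and put $a_j=u^{(m)}(y_j)/m!$. Consider the model operators
\begin{equation}\label{eq:L}
L_a=(-\pa_z^2)^\gamma+iaz^m,\qquad D(L_a)=\{w\in L^2(\R):L_aw\in L^2(\R)\},
\end{equation}
and set
\[
\Sigma_{m,\gamma}=\inf\re\spec L_1,\qquad
\delta_\star=\Sigma_{m,\gamma}\min_j|a_j|^{\frac{2\gamma}{m+2\gamma}},\qquad
\Lambda=\nu^{\frac m{m+2\gamma}}|k|^{\frac{2\gamma}{m+2\gamma}} .
\]

\begin{theorem}\label{thm:2}
Let $d=1$, $\gamma>0$, and let $u\in C^m(\T)$ be of type $m$. Then $0<\delta_\star<\infty$. For every $\eps\in(0,\delta_\star)$ there are $\nu_0>0$ and $C$, depending on $u,\gamma,\eps$, such that for $\nu\le\nu_0|k|$,
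\begin{equation}\label{eq:main2}
e^{-(\delta_\star+\eps)\Lambda t}\le\|e^{-tH_{\nu,k}}\|_{L^2\to L^2}\le Ce^{-(\delta_\star-\eps)\Lambda t},\qquad t\ge0 .
\end{equation}
Moreover $\Lambda^{-1}\min\re\spec H_{\nu,k}\to\delta_\star$ as $\nu/|k|\to0$. The bounds \eqref{eq:main2} with $k=1$ pass to \eqref{eq:hypo} and \eqref{eq:full} as in Theorem \ref{thm:1}. If $m$ is even, then
\begin{equation}\label{eq:even}
\Sigma_{m,\gamma}=e_{m,\gamma}\cos\frac{\pi\gamma}{m+2\gamma},
\end{equation}
where $e_{m,\gamma}$ is the lowest eigenvalue of the self-adjoint operator $(-\pa_z^2)^\gamma+z^m$.
\end{theorem}

\begin{rmk}
Thus \eqref{eq:He} holds for all $\gamma>0$ with $\beta=0$ and any $\delta_{ED}<\delta_\star$, and it then fails for any $\delta_{ED}>\delta_\star$. For $u=\cos y$ and $\gamma=1/2$, the case of the toy model in \cite{LZ}, the Fourier transform shows that $-e_{2,1/2}$ is the first zero of $\mathrm{Ai}'$. Hence $\delta_\star=2^{-4/3}\sqrt3\,e_{2,1/2}\approx0.700$.
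\end{rmk}

\begin{rmk}
We claim no novelty for the eigenvalue asymptotics when $\gamma=1$. D. Albritton and R. Beekie \cite{AB} obtained finer asymptotics for nondegenerate critical points, and V. Arnaiz, J.-F. Bony and L. Michel \cite{ABM} study Schr\"odinger operators with imaginary potentials through model operators like \eqref{eq:L}. For odd $m$ it is not obvious that $L_1$ has any spectrum; for $m=1$ it has none. When $\gamma=1$ this is settled by ODE methods, see \cite{Shin}. We use a trace argument that works for every $\gamma$.
\end{rmk}

The proof of Theorem \ref{thm:1} replaces the resolvent problem by a positive quadratic form containing the $H^{-\gamma}$ norm of $(u-\lambda)w$. Variational principles of this kind are familiar for effective diffusivities \cite{FP}. We then divide by $w$ in each cube. This is possible outside a set of small capacity, and it replaces the $L^\infty$ bound needed in \cite{He}. The removal of such sets goes back to the criterion of A. Molchanov for nonnegative Schr\"odinger potentials, see \cite{MS}, and equilibrium potentials are used as Sobolev multipliers in \cite{MV}. Theorem \ref{thm:2} is proved by compactness. The idea of producing eigenvalues from Lidskii's theorem and a semiclassical trace is taken from \cite{HRW}, and \eqref{eq:even} comes from the usual complex scaling, as in \cite{Dav}.

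Section \ref{sec:2} derives the two theorems from three propositions. Section \ref{sec:3} proves the first proposition and Corollary \ref{cor}. Section \ref{sec:4} proves the other two.

\textbf{Notation:} The constants $c,C>0$ may change from line to line, and $X\approx Y$ means $cY\le X\le CY$. In Section \ref{sec:3} they depend only on $\gamma$ and $d$, unless stated otherwise. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\|f\|_{\ell,*}=\|(\ell^{-2\gamma}+A)^{-1/2}f\|_2$ for the norm dual to $\|\cdot\|_\ell$. The symbols $A$ and $[\,\cdot\,]$ are also used on $\R$ and on circles of any length. Pointwise statements about measurable functions hold almost everywhere.

\section{Proof of Theorem \ref{thm:1} and Theorem \ref{thm:2}}\label{sec:2}

The operator $H_{\nu,k}$, with domain $H^{2\gamma}(\T^d)$, is a bounded skew-adjoint perturbation of $\nu A$. So it is $m$-accretive and has compact resolvent. For an $m$-accretive operator $H$ put
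\[
\Psi(H)=\inf\{\|(H-i\lambda)w\|:\ w\in D(H),\ \|w\|=1,\ \lambda\in\R\}.
\]
We use the following result of Wei \cite[Theorem 1.3]{Wei}.

\begin{theorem}\label{thm:Wei}
If $H$ is $m$-accretive on a Hilbert space, then $\|e^{-tH}\|\le e^{\pi/2-t\Psi(H)}$ for all $t\ge0$.
\end{theorem}

The resolvent estimate behind Theorem \ref{thm:1} is two-sided.

\begin{pro}\label{pro:1}
Under the assumptions of Theorem \ref{thm:1}, $\Psi(H_{\nu,k})\approx\cR(\nu,k)$, with constants depending only on $\gamma$ and $d$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $H=H_{\nu,k}$. The second inequality in \eqref{eq:main1} follows from Theorem \ref{thm:Wei} and Proposition \ref{pro:1}. Since the semigroup is contractive,
\[
\|w-e^{-t(H-i\lambda)}w\|_2\le t\|(H-i\lambda)w\|_2,\qquad w\in D(H).
\]
Hence $\|e^{-tH}\|\ge1-t\Psi(H)$, which gives the first inequality. On data satisfying \eqref{eq:avg}, the solution operators of \eqref{eq:hypo} and \eqref{eq:full} have norms
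\begin{equation}\label{eq:modes}
\sup_{k\ne0}\|e^{-tH_{\nu,k}}\|\qquad\text{and}\qquad\sup_{k\ne0}e^{-\nu|k|^{2\gamma}t}\|e^{-tH_{\nu,k}}\| .
\end{equation}
The remaining claims follow because $\cR(\nu,k)$ is nondecreasing in $|k|$.
\end{proof}

We turn to Theorem \ref{thm:2}. By complex conjugation we may take $k>0$. Put $\ell=(\nu/k)^{1/(m+2\gamma)}$, so that $\Lambda=\nu\ell^{-2\gamma}=k\ell^m$. The substitution $y=\ell z$ shows that $H_{\nu,k}$ is unitarily equivalent to $\Lambda\cH_\ell$, where
\[
\cH_\ell=A+i\ell^{-m}u(\ell z)\quad\text{on }L^2\big(\R/(2\pi/\ell)\mathbb Z\big).
\]
The next two propositions describe the model operators and their relation to $\cH_\ell$.

\begin{pro}\label{pro:2}
Let $\gamma>0$, $m\ge2$ and $a\in\R\setminus\{0\}$. The operator $L_a$ is $m$-accretive, it has compact resolvent, and $C_c^\infty(\R)$ is a core for it. Its spectrum is not empty, and
\[
\min\re\spec L_a=|a|^{\frac{2\gamma}{m+2\gamma}}\Sigma_{m,\gamma}>0 .
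\]
If $m$ is even, then \eqref{eq:even} holds.
\end{pro}

\begin{pro}\label{pro:3}
Let $u$ be as in Theorem \ref{thm:2}.
\begin{itemize}
\item[a)] Suppose that $\ell_n\to0$, that $\re\zeta_n$ is bounded, that $\|w_n\|_2=1$, and that $\|(\cH_{\ell_n}-\zeta_n)w_n\|_2\to0$. Then there is an index $j$ such that, along a subsequence, $\zeta_n-i\ell_n^{-m}u(y_j)$ converges to a point of $\spec L_{a_j}$.
\item[b)] If $u(y_j)=0$ and $\zeta\in\spec L_{a_j}$, then $\inf_{\|w\|_2=1}\|(\cH_\ell-\zeta)w\|_2\to0$ as $\ell\to0$.
\end{itemize}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Proposition \ref{pro:2} gives \eqref{eq:even} and shows that $\delta_\star=\min_j\min\re\spec L_{a_j}$ is positive and finite.

\smallskip\noindent\textbf{Step \#1:} The upper bound. Let $\delta=\delta_\star-\eps$. We claim that there is $K$ such that, for all small $\ell$,
\begin{equation}\label{eq:res}
\|w\|_2\le K\|(\cH_\ell-\zeta)w\|_2\qquad\text{whenever }\re\zeta\le\delta .
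\end{equation}
For $\re\zeta\le-1$ this follows from accretivity. If it failed in the strip $-1\le\re\zeta\le\delta$, Proposition \ref{pro:3} a) would give a point in some $\spec L_{a_j}$ with real part at most $\delta$, which is impossible. Since $\cH_\ell$ has compact resolvent, \eqref{eq:res} says that the half-plane $\re\zeta\le\delta$ contains no spectrum and that the resolvent is bounded by $K$ there.

We pass to the semigroup by the standard argument, cf. \cite{HS}. Let $f(t)=e^{-t\cH_\ell}f_0$ and $\chi(t)=\min\{t,1\}$. For $\re\zeta<0$,
\[
\int_0^\infty e^{\zeta t}\chi(t)f(t)\,dt=(\cH_\ell-\zeta)^{-1}\int_0^1e^{\zeta t}f(t)\,dt .
\]
The right side belongs to the Hardy space of the half-plane $\re\zeta<\delta$. The Paley--Wiener theorem and \eqref{eq:res} give
\[
\int_0^\infty e^{2\delta t}\chi(t)^2\|f(t)\|_2^2\,dt\le K^2e^{2\delta}\|f_0\|_2^2 .
\]
As $\|f(t)\|_2$ is nonincreasing, we get $\|f(t)\|_2\le\max\{1,K\}e^{2\delta}e^{-\delta t}\|f_0\|_2$ for all $t\ge0$.

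\smallskip\noindent\textbf{Step \#2:} The lower bound. Number the points so that $|a_1|$ is minimal, and choose $\zeta_0\in\spec L_{a_1}$ with $\re\zeta_0=\delta_\star$. Adding a constant to $u$ only moves the spectrum vertically, so we may assume $u(y_1)=0$. Choose $r\in(0,\eps)$ such that the circle $|\zeta-\zeta_0|=r$ meets none of the discrete sets $\spec L_{a_j}$.

For small $\ell$, the resolvent of $\cH_\ell$ exists and is uniformly bounded on this circle. Otherwise Proposition \ref{pro:3} a) applies to a sequence $\zeta_n$ on the circle. The boundedness of $\zeta_n$ forces $u(y_j)=0$, and the limit is a point of $\spec L_{a_j}$ on the circle.

If $\cH_\ell$ had no eigenvalue inside the circle for a sequence $\ell\to0$, the maximum principle would bound $\|(\cH_\ell-\zeta_0)^{-1}\|$ along that sequence. This contradicts Proposition \ref{pro:3} b). So for all small $\ell$ there is an eigenvalue with real part at most $\delta_\star+\eps$. Its eigenfunction gives the lower bound in \eqref{eq:main2}.

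The two steps also give the limit of $\Lambda^{-1}\min\re\spec H_{\nu,k}$. The statements about \eqref{eq:hypo} and \eqref{eq:full} follow from \eqref{eq:modes}, since $\Lambda$ increases with $|k|$.
\end{proof}

\section{Proof of Proposition \ref{pro:1}}\label{sec:3}

Both $\Psi$ and $\cR$ are divided by $\nu$ when $(\nu,k,u)$ is replaced by $(1,1,ku/\nu)$. So we take $\nu=k=1$ and write $H=A+iu$ and $\Psi=\Psi(H)$.

We first compare $\Psi$ with the bottom of a positive form. For $\mu>0$ let
\[
E(\mu)=\inf\Big\{[w]^2+\|(\mu+A)^{-1/2}(u-\lambda)w\|_2^2:\ w\in H^\gamma,\ \|w\|_2=1,\ \lambda\in\R\Big\}.
\]

\begin{lem}\label{lem:var}
For every $\mu>0$ we have $\frac15\min\{\mu,E(\mu)\}\le\Psi\le2(\mu+E(\mu))$.
\end{lem}

\begin{proof}
Write $P=\mu+A$ and $V=u-\lambda$. Let $w\in D(H)$, $\|w\|_2=1$ and $f=(A+iV)w$. Then $[w]^2=\re\langle f,w\rangle\le\|f\|_2$. From $iVw=f-Aw$ we get $\|P^{-1/2}Vw\|_2\le\mu^{-1/2}\|f\|_2+[w]$. Therefore
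\[
E(\mu)\le3\|f\|_2+2\mu^{-1}\|f\|_2^2 .
\]
Either $\|f\|_2\ge\mu$, or the right side is at most $5\|f\|_2$. This is the first inequality.

For the second we may assume $\Psi>0$. Let $w\in H^\gamma$, $\|w\|_2=1$ and $g=(P+iV)^{-1}w$. By accretivity, $1=\|(\mu+A+iV)g\|_2\ge\|(A+iV)g\|_2\ge\Psi\|g\|_2$. Hence $\|P^{1/2}g\|_2^2=\re\langle w,g\rangle\le\Psi^{-1}$, and
\[
1=\langle Pg,w\rangle+i\langle g,Vw\rangle\le\Psi^{-1/2}\big(\|P^{1/2}w\|_2+\|P^{-1/2}Vw\|_2\big).
\]
Squaring gives the claim.
\end{proof}

Next we collect some standard facts at scale $\ell$. Note that $\|f\|_\ell\approx\ell^{-\gamma}\|(1-\ell^2\Delta)^{\gamma/2}f\|_2$. Call a smooth function $\chi$ \emph{adapted} if $0\le\chi\le1$, $|\pa^\alpha\chi|\le C_\alpha\ell^{-|\alpha|}$, and its support has measure at most $C\ell^d$. The Leibniz rule and interpolation between integer orders give
\begin{equation}\label{eq:chi}
\|\chi f\|_\ell\le C\|f\|_\ell,\qquad\|\chi\|_\ell^2\le C\ell^{d-2\gamma}.
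\end{equation}
In particular $\capa_\ell(Q)\le C\ell^{d-2\gamma}$, and the choice $F=Q$ in \eqref{eq:R} yields
\begin{equation}\label{eq:trivial}
\cR_\ell\le C\ell^{-2\gamma}.
\end{equation}
If $\gamma>d/2$, the Fourier coefficients of $f$ have absolute sum at most $C\ell^{\gamma-d/2}\|f\|_\ell$, by the Cauchy--Schwarz inequality. Consequently
\begin{equation}\label{eq:alg}
\|f\|_\infty\le C\ell^{\gamma-d/2}\|f\|_\ell,\qquad\|fg\|_\ell\le C\ell^{\gamma-d/2}\|f\|_\ell\|g\|_\ell\qquad(\gamma>d/2).
\end{equation}
Finally, if $\phi$ has mean zero and vanishes outside a cube of side $\ell$, then
\begin{equation}\label{eq:poinc}
\|\phi\|_\ell\le C[\phi].
\end{equation}
Indeed $|\widehat\phi(\xi)|\le C\ell^{d/2}\|\phi\|_2$, and at most $(3c/\ell)^d$ lattice points satisfy $0<|\xi|\le c/\ell$. For small $c$ they carry at most half of $\|\phi\|_2^2$.

Cover $\T^d$ by cubes $Q_n$ of side $\ell$, centered at the points of the grid of spacing $2\pi/\lceil2\pi/\ell\rceil$. If $3\ell<2\pi$, let $Q_n^*$ be the concentric cube of side $3\ell$, and choose an adapted $\chi_n$ that is supported in $Q_n^*$ and equals $1$ on $Q_n$. Otherwise let $Q_n^*=\T^d$ and $\chi_n=1$. In both cases the sets $Q_n^*$ have bounded overlap.

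\begin{lem}\label{lem:loc}
We have
\begin{equation}\label{eq:loc}
\sum_n\|\chi_nf\|_\ell^2\le C\|f\|_\ell^2,\qquad\Big\|\sum_n\chi_nf_n\Big\|_\ell^2\le C\sum_n\|f_n\|_\ell^2 .
\end{equation}
For $w\in H^\gamma$, let $c_n$ be the mean of $w$ on $Q_n^*$ and let $v_n=\chi_n(w-c_n)$. Then, for every $\eps>0$,
\begin{equation}\label{eq:vn}
\sum_n\|v_n\|_\ell^2\le\begin{cases}C[w]^2,&\gamma\le1,\\ C_\eps[w]^2+\eps\ell^{-2\gamma}\|w\|_2^2,&\gamma>1.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $D=(1-\ell^2\Delta)^{1/2}$. For the norms $\|D^s\cdot\|_2$ with integer $s\ge0$, the bounds \eqref{eq:loc} follow from the Leibniz rule and bounded overlap. Interpolation gives all $s\ge0$.

The linear map $w\mapsto(v_n)_n$ annihilates constants, so we may take $w$ of mean zero. We have $\sum_n\|v_n\|_2^2\le C\|w\|_2^2$. For integer $s\ge1$, the Poincar\'e inequality on $Q_n^*$ gives
\[
\sum_n\|D^sv_n\|_2^2\le C_s\|\ell\nabla D^{s-1}w\|_2^2 .
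\]
Interpolation between $s=0$ and $s=1$ proves \eqref{eq:vn} for $\gamma\le1$. For $\gamma>1$, interpolation gives the last display with $s=\gamma$. It remains to use $r^2(1+r^2)^{\gamma-1}\le\eps+C_\eps r^{2\gamma}$ with $r=\ell|\xi|$.
\end{proof}

When $\gamma\le1$ we shall use that $[\,\cdot\,]^2$ is a Dirichlet form. Write $[f]^2=\int\Gamma(f)\,dy$, where $\Gamma(f)=|\nabla f|^2$ for $\gamma=1$, and
\[
\Gamma(f)(y)=\frac12\int_{\T^d}|f(y)-f(y')|^2J(y-y')\,dy'\qquad\text{for }\gamma<1 .
\]
Here $J>0$ is the periodized kernel of the fractional Laplacian. Let $\cE$ be the associated bilinear form. For Lipschitz maps $T$ and bounded $f$,
\begin{equation}\label{eq:Gamma}
\Gamma(T\circ v)\le\mathrm{Lip}(T)^2\,\Gamma(v),\qquad[f\phi]^2\le2\|f\|_\infty^2[\phi]^2+2\int|\phi|^2\Gamma(f)\,dy .
\end{equation}
For real bounded $b,\psi\in H^\gamma$ with $b\ge0$, the ground state representation gives
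\begin{equation}\label{eq:gs}
0\le[b\psi]^2-\cE(b,b\psi^2)\le\|b\|_\infty^2[\psi]^2 .
\end{equation}
For $\gamma<1$ this follows by integrating the identity
\[
(b\psi-b'\psi')^2-(b-b')(b\psi^2-b'\psi'^2)=bb'(\psi-\psi')^2,
\]
in which primes denote values at $y'$. For $\gamma=1$ it follows from the product rule.

The next lemma is the key step. It allows us to divide by $1+v$, at the price of removing a set whose capacity is controlled by $v$.

\begin{lem}\label{lem:div}
Let $Q$ be a cube of side $\ell$ and let $v\in H^\gamma$. There is a measurable set $F\subset Q$ with
\[
\capa_\ell(F)\le C\|v\|_\ell^2
\]
and the following property. Every $\phi\in H^\gamma$ vanishing outside $Q\setminus F$ can be written as $\phi=(1+v)\psi$, where $\psi$ vanishes outside $Q$ and $\|\psi\|_\ell\le C\|\phi\|_\ell$. If $\gamma>1$, then either $F=\emptyset$, or $F=Q$ and $\ell^{d-2\gamma}\le C\|v\|_\ell^2$.
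\end{lem}

\begin{proof}
Suppose first that $\gamma>1$, so that $\gamma>d/2$. If $\ell^{\gamma-d/2}\|v\|_\ell$ is below a small constant, then by \eqref{eq:alg} multiplication by $v$ has norm at most $1/2$ for $\|\cdot\|_\ell$. We take $F=\emptyset$ and $\psi=\sum_{r\ge0}(-v)^r\phi$. Otherwise we take $F=Q$.

Now let $\gamma\le1$ and $g=\Gamma(v)\in L^1$. Let $p$ minimize
\[
\|p\|_\ell^2+\int g(1-p)^2\,dy
\]
over the real Hilbert space $H^\gamma\cap L^2(g\,dy)$. Truncation shows that $0\le p\le1$, and comparison with $0$ gives $\|p\|_\ell^2\le\int g\,dy=[v]^2$. For real bounded $f\in H^\gamma$, the Euler--Lagrange equation reads
\[
\int g(1-p)f\,dy=\ell^{-2\gamma}\int pf\,dy+\cE(p,f).
\]
Take $f=\phi^2/(1+p)$ with $\phi\in H^\gamma$ real and bounded. The first inequality in \eqref{eq:gs}, applied with $b=1+p$ and $\psi=\phi/(1+p)$, gives $\cE(p,f)\le[\phi]^2$. Hence
\begin{equation}\label{eq:hardy}
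\int g\,\frac{1-p}{1+p}\,|\phi|^2dy\le\|\phi\|_\ell^2 .
\end{equation}
By truncation and by taking real and imaginary parts, \eqref{eq:hardy} holds for all $\phi\in H^\gamma$.

Let $F=\{y\in Q:\ p>1/2\text{ or }|v|>1/2\}$. Since $2p+2|v|\ge1$ on $F$, we have $\capa_\ell(F)\le16\|v\|_\ell^2$. Fix a bounded Lipschitz function $T$ on $\mathbb C$ with $T(s)=(1+s)^{-1}$ for $|s|\le1/2$. If $\phi$ vanishes outside $Q\setminus F$, put $\psi=T(v)\phi$. Then $(1+v)\psi=\phi$. Since $p\le1/2$ wherever $\phi\neq0$, estimate \eqref{eq:hardy} gives $\int g|\phi|^2dy\le3\|\phi\|_\ell^2$. Now \eqref{eq:Gamma} yields $\|\psi\|_\ell\le C\|\phi\|_\ell$.
\end{proof}

For the opposite direction we need a cut-off function that vanishes on a given set.

\begin{lem}\label{lem:cut}
There is $\theta=\theta(\gamma,d)>0$ with the following property. If $\capa_\ell(F)\le\theta\ell^{d-2\gamma}$, then there is $p\in H^\gamma$ such that $0\le p\le1$, $p=1$ on $F$, $\|p\|_\ell^2\le\capa_\ell(F)$, and
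\begin{equation}\label{eq:mult}
\|(1-p)\psi\|_\ell\le\|\psi\|_\ell\qquad\text{for all }\psi\in H^\gamma .
\end{equation}
\end{lem}

\begin{proof}
If $\gamma>1$ and $\theta$ is small, then \eqref{eq:alg} forces $|F|=0$, and we take $p=0$.

If $\gamma\le1$, let $p$ be the minimizer in the definition of $\capa_\ell(F)$. By truncation, $0\le p\le1$ and $p=1$ on $F$. Put $b=1-p$ and let $\psi\in H^\gamma$ be real and bounded. The function $b\psi^2$ vanishes on $F$, so it is an admissible variation with either sign. This gives $\cE(b,b\psi^2)=\ell^{-2\gamma}\int pb\psi^2dy$. By the second inequality in \eqref{eq:gs},
\[
\|b\psi\|_\ell^2\le\ell^{-2\gamma}\int(b^2+pb)\psi^2dy+[\psi]^2\le\|\psi\|_\ell^2,
\]
because $b^2+pb=b\le1$. Truncation and separation of real and imaginary parts extend this to all $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:1}]
\textbf{Step \#1:} The bound $\Psi\ge c\cR$. Fix $\ell$. By Lemma \ref{lem:var} with $\mu=\ell^{-2\gamma}$ and by \eqref{eq:trivial}, it is enough to prove
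\begin{equation}\label{eq:goal}
\cR_\ell\|w\|_2^2\le C[w]^2+C\|(u-\lambda)w\|_{\ell,*}^2,\qquad w\in H^\gamma,\ \lambda\in\R .
\end{equation}
Take $c_n$ and $v_n$ from Lemma \ref{lem:loc}. Since $w=c_n+v_n$ on $Q_n$,
\begin{equation}\label{eq:split}
\|w\|_2^2\le2\ell^d\sum_n|c_n|^2+2\ell^{2\gamma}\sum_n\|v_n\|_\ell^2 .
\end{equation}
If $c_n\ne0$, let $F_n\subset Q_n$ be the set given by Lemma \ref{lem:div} for $v=v_n/c_n$. If $c_n=0$, let $F_n=Q_n$. In both cases
\begin{equation}\label{eq:capn}
|c_n|^2\capa_\ell(F_n)\le C\|v_n\|_\ell^2 .
\end{equation}

Choose $\phi_n$ admissible in the definition of $\cT(Q_n\setminus F_n)$, such that $t_n=\int u\phi_n\,dy$ is nonnegative and $t_n^2\ge\frac12\cT(Q_n\setminus F_n)$. By \eqref{eq:poinc} and Lemma \ref{lem:div}, there is $\psi_n$ vanishing outside $Q_n$ with $w\psi_n=c_n\phi_n$ and $\|\psi_n\|_\ell\le C$. (If $c_n=0$, take $\psi_n=0$.) Since $\phi_n$ has mean zero,
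\[
\int(u-\lambda)w\psi_n\,dy=c_nt_n .
\]
We pair $(u-\lambda)w$ with $\sum_n\overline{c_n}t_n\psi_n$. As $\psi_n=\chi_n\psi_n$, estimate \eqref{eq:loc} gives
\[
\sum_n|c_n|^2t_n^2\le C\|(u-\lambda)w\|_{\ell,*}\Big(\sum_n|c_n|^2t_n^2\Big)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:Tn}
\sum_n|c_n|^2\,\cT(Q_n\setminus F_n)\le C\|(u-\lambda)w\|_{\ell,*}^2 .
\end{equation}

By definition, $\cR_\ell\ell^d\le\capa_\ell(F_n)+\cT(Q_n\setminus F_n)$. Multiply \eqref{eq:split} by $\cR_\ell$ and use \eqref{eq:trivial}, \eqref{eq:capn} and \eqref{eq:Tn}. This yields
\[
\cR_\ell\|w\|_2^2\le C\sum_n\|v_n\|_\ell^2+C\|(u-\lambda)w\|_{\ell,*}^2 .
\]
For $\gamma\le1$, \eqref{eq:goal} now follows from \eqref{eq:vn}.

For $\gamma>1$ we use the last sentence of Lemma \ref{lem:div}. For each $n$, either $F_n=\emptyset$ and $\cR_\ell\ell^d\le\cT(Q_n)$, or $\ell^d|c_n|^2\le C\ell^{2\gamma}\|v_n\|_\ell^2$. So \eqref{eq:split}, \eqref{eq:Tn}, \eqref{eq:vn} and \eqref{eq:trivial} give
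\begin{align*}
\cR_\ell\|w\|_2^2&\le C\cR_\ell\ell^{2\gamma}\sum_n\|v_n\|_\ell^2+C\|(u-\lambda)w\|_{\ell,*}^2\\
&\le C\eps\cR_\ell\|w\|_2^2+C_\eps[w]^2+C\|(u-\lambda)w\|_{\ell,*}^2 .
\end{align*}
Taking $\eps$ small proves \eqref{eq:goal}. In particular $\cR$ is finite.

\smallskip\noindent\textbf{Step \#2:} The bound $\Psi\le C\cR$. Let $R>\cR$ be arbitrary, and put
\[
K=\max\{\theta^{-1},4^{d+1}\},\qquad\ell=\min\big\{2\pi,(KR)^{-1/(2\gamma)}\big\}.
\]
There are a cube $Q$ of side $\ell$ and a set $F\subset Q$ with
\begin{equation}\label{eq:QF}
\capa_\ell(F)+\cT(Q\setminus F)\le R\ell^d\le K^{-1}\ell^{d-2\gamma}.
\end{equation}
Take $p$ from Lemma \ref{lem:cut}. Then $\|p\|_2^2\le\ell^d/K$. If $\ell<2\pi$, let $\chi$ be adapted, supported in $Q$, and equal to $1$ on the concentric cube of side $\ell/2$. If $\ell=2\pi$, let $\chi=1$. The function $w=\chi(1-p)$ vanishes outside $Q\setminus F$, takes values in $[0,1]$, and satisfies
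\[
\int w\,dy\ge(\ell/2)^d-\ell^{d/2}\|p\|_2\ge2^{-d-1}\ell^d .
\]
Hence $\|w\|_2^2\approx\ell^d$.

Choose $\lambda=\int uw\,dy/\int w\,dy$. For $\psi\in H^\gamma$ put $\psi_w=\int\psi w\,dy/\int w\,dy$ and $\phi=w(\psi-\psi_w)$. Then $\phi$ has mean zero and vanishes outside $Q\setminus F$, and
\[
\int(u-\lambda)w\psi\,dy=\int u\phi\,dy .
\]
We have $|\psi_w|\le C\ell^{\gamma-d/2}\|\psi\|_\ell$. So \eqref{eq:mult} and \eqref{eq:chi} give $[\phi]\le\|\chi(\psi-\psi_w)\|_\ell\le C\|\psi\|_\ell$. By duality and \eqref{eq:QF},
\begin{equation}\label{eq:dual}
\|(u-\lambda)w\|_{\ell,*}^2\le C\,\cT(Q\setminus F)\le CR\ell^d .
\end{equation}

If $\ell<2\pi$, take $\mu=\ell^{-2\gamma}=KR$. Then $[w]^2\le\|\chi\|_\ell^2\le CR\ell^d$, and \eqref{eq:dual} gives $E(\mu)\le CR$.

If $\ell=2\pi$, take $\mu=R$. Then $[w]^2=[p]^2\le R\ell^d$. Since $(u-\lambda)w$ has mean zero,
\[
\|(\mu+A)^{-1/2}(u-\lambda)w\|_2^2\le2\|(u-\lambda)w\|_{\ell,*}^2,
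\]
and again $E(\mu)\le CR$.

In both cases Lemma \ref{lem:var} gives $\Psi\le CR$. Let $R$ decrease to $\cR$.
\end{proof}

\begin{rmk}\label{rmk:iso}
The proof of Lemma \ref{lem:var} works for any nonnegative self-adjoint operator $B$ in place of $A$. Let $B'$ be another one with $C^{-1}B\le B'\le CB$ as forms, so that $E_{B'}(\mu)\le CE_B(\mu)$. For $\mu>5\Psi(B+iu)$ the lemma gives $E_B(\mu)\le5\Psi(B+iu)$, and then $\Psi(B'+iu)\le C\mu$. By symmetry, $\Psi(B'+iu)\approx\Psi(B+iu)$. Moreover $\max\{s,\Psi(H)\}\le\Psi(H+s)\le s+\Psi(H)$ for $s\ge0$. Since $(k^2-\Delta_y)^\gamma\approx|k|^{2\gamma}+A$, we conclude that
\[
\Psi\big(\nu(k^2-\Delta_y)^\gamma+iku\big)\approx\nu|k|^{2\gamma}+\cR(\nu,k).
\]
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor}]
We restore $\nu$ and $k$, and allow the constants to depend on $u$. The function $\omega$ is continuous, positive and nondecreasing. So $\ell_*$ is well defined for small $\nu/|k|$, and it tends to $0$ with $\nu/|k|$.

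For $\ell\ge\ell_*$, \eqref{eq:trivial} gives $\cR_\ell\le C\nu\ell_*^{-2\gamma}$. For $\ell<\ell_*$, take $F=\emptyset$ and an interval $I$ of minimal oscillation. By \eqref{eq:poinc}, $\cT(I)\le C\omega(\ell)^2\ell^{1+2\gamma}$. Hence $\cR_\ell\le Ck^2\nu^{-1}\omega(\ell_*)^2\ell_*^{2\gamma}=C\nu\ell_*^{-2\gamma}$.

For the lower bound, there is $\sigma=\sigma(u)\in(0,1)$ such that every interval $I$ of length $\ell$ contains intervals $I_\pm$ of length $\sigma\ell$ with
\[
\min_{I_+}u-\max_{I_-}u\ge\omega(\sigma\ell).
\]
In case a), take the outer thirds of a subinterval of length $3\sigma\ell$ on which $u$ is monotone. In case b), take intervals containing a maximum point and a minimum point of $u$ on $I$, with $3C_0^2\sigma^\alpha\le1$.

Let $\ell=\ell_*/\sigma$, $F\subset I$ and $\theta'=\min\{\theta,\sigma/16\}$. If $\capa_\ell(F)>\theta'\ell^{1-2\gamma}$, the first term in \eqref{eq:R} is at least $c\nu\ell_*^{-2\gamma}$. Otherwise take $p$ from Lemma \ref{lem:cut}, and adapted functions $\chi_\pm$ supported in $I_\pm$ and equal to $1$ on their middle halves. The functions $w_\pm=\chi_\pm(1-p)$ satisfy $\int w_\pm\,dy\ge\sigma\ell/4$ and $[w_\pm]\le C\ell^{1/2-\gamma}$. Then
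\[
\phi=\frac{w_+}{\int w_+\,dy}-\frac{w_-}{\int w_-\,dy}
\]
has mean zero and vanishes outside $I\setminus F$. It satisfies $\int u\phi\,dy\ge\omega(\ell_*)$ and $[\phi]\le C\ell^{-1/2-\gamma}$. So $\cT(I\setminus F)\ge c\,\omega(\ell_*)^2\ell^{1+2\gamma}$, and the second term in \eqref{eq:R} is at least $c\nu\ell_*^{-2\gamma}$.
\end{proof}

\section{Proof of Proposition \ref{pro:2} and Proposition \ref{pro:3}}\label{sec:4}

Both proofs use the following lemma, which locates the mass of an approximate eigenfunction.

\begin{lem}\label{lem:conc}
Let $X$ be $\R$ or a circle of length at least $10$. Let $V\in C^m(X)$ be real, and suppose that
\[
\|w\|_2=1,\qquad\|V^{(m)}\|_\infty+\|w\|_{H^\gamma(X)}+\|Vw\|_{H^{-\gamma}(X)}\le B .
\]
There is $M=M(B,m,\gamma)$ such that at least half of $\int|w|^2dz$ lies within distance $1$ of the set
\[
Z=\{z\in X:\ |V^{(r)}(z)|\le M\text{ for }0\le r\le m-1\}.
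\]
\end{lem}

\begin{proof}
For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:ehr}
\|g\|_2\le\eps\|g\|_{H^\gamma}+C_\eps\|Pg\|_{H^{-\gamma}}
\end{equation}
for all $g\in H^\gamma(\R)$ supported in $[-2,2]$ and all polynomials $P$ of degree less than $m$ with $\max_r|P^{(r)}(0)|=1$. Otherwise there are $g_n$ and $P_n$ with $\|g_n\|_2=1$, $\|g_n\|_{H^\gamma}\le1/\eps$ and $P_ng_n\to0$ in $H^{-\gamma}$. By Rellich's theorem, a subsequence converges to $g\ne0$ and $P\ne0$ with $Pg=0$. This is impossible. For functions supported in an interval of length $4$, the $H^{\pm\gamma}$ norms on $X$ and on $\R$ are uniformly equivalent. So \eqref{eq:ehr} also holds on $X$, with new constants.

Take equally spaced points $z_n\in X$ with spacing in $[1/2,1]$. Let $\chi_n$ be translates of a fixed smooth cut-off function, equal to $1$ on $[z_n-1,z_n+1]$ and supported in $(z_n-2,z_n+2)$. If $z_n\notin Z$, then $M_n=\max_{r<m}|V^{(r)}(z_n)|>M$. By Taylor's theorem, $V=M_nP_n(\cdot-z_n)+O(B)$ on the support of $\chi_n$, with $P_n$ as in \eqref{eq:ehr}. Hence
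\[
\|\chi_nw\|_2\le\eps\|\chi_nw\|_{H^\gamma}+C_\eps M^{-1}\big(\|\chi_nVw\|_{H^{-\gamma}}+B\|\chi_nw\|_2\big).
\]
The bounds \eqref{eq:loc} hold on $X$ at unit scale, with the same proof. By duality, the second of them gives $\sum_n\|\chi_nf\|_{H^{-\gamma}}^2\le C\|f\|_{H^{-\gamma}}^2$. Therefore
\[
\sum_{z_n\notin Z}\|\chi_nw\|_2^2\le CB^2(\eps^2+C_\eps^2M^{-2})\le\frac12,
\]
if we choose $\eps$ small and then $M$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:2}]
A dilation shows that $L_a$ is unitarily equivalent to $|a|^{2\gamma/(m+2\gamma)}L_{\pm1}$, and $L_{-1}$ is the complex conjugate of $L_1$. So it suffices to treat $L_1$. For the same reason we may work with
\[
L^h=|hD|^{2\gamma}+iz^m,\qquad D=-i\pa_z,
\]
for any $h>0$, since $L^h$ is unitarily equivalent to a positive multiple of $L_1$.

We use the semiclassical Weyl calculus on $\R$, in the following form \cite[Chapters 7--9]{DS}. For an order function $\mathfrak m$, the class $S(\mathfrak m)$ consists of the symbols all of whose derivatives are $O(\mathfrak m)$.
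\begin{itemize}
\item[(i)] If $f_j\in S(\mathfrak m_j)$, the product of their quantizations has symbol $f_1f_2+O(h)$ in $S(\mathfrak m_1\mathfrak m_2)$.
\item[(ii)] If $f\in S(\mathfrak m)$ and $|f|\ge c\,\mathfrak m$, then for small $h$ its quantization is bijective on $\mathcal S$ and on $\mathcal S'$. The inverse has symbol $1/f+O(h)$ in $S(1/\mathfrak m)$.
\item[(iii)] If $f\in S(\mathfrak m)$ and $\mathfrak m\to0$ at infinity, its quantization is compact on $L^2$. If $\mathfrak m\in L^1$, the quantization is of trace class, with trace $(2\pi h)^{-1}\iint f\,dz\,d\xi$.
\end{itemize}

\noindent\textbf{Step \#1:} The domain. For $0<\eps<1$, choose a smooth function $\beta_\eps\ge0$ that equals $|\xi|^{2\gamma}$ for $|\xi|\ge1$ and differs from $|\xi|^{2\gamma}$ by at most $\eps$ everywhere. Put
\[
f_\eps=1+\beta_\eps(\xi)+iz^m,\qquad\mathfrak m=(1+\xi^2)^\gamma+(1+z^2)^{m/2}.
\]
Then $f_\eps\in S(\mathfrak m)$, and $|f_\eps|\ge c\,\mathfrak m$ with $c$ independent of $\eps$. By (ii) and (iii), for small $h$ the operator $1+\beta_\eps(hD)+iz^m$, on its maximal domain in $L^2$, has a compact inverse $G_\eps$. The space $\mathcal S=G_\eps\mathcal S$ is a core for it. Taking real parts on this core gives $\|G_\eps\|\le1$.

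The operator $1+L^h$ differs from $G_\eps^{-1}$ by the Fourier multiplier $W=|hD|^{2\gamma}-\beta_\eps(hD)$, and $\|W\|\le\eps<1$. So it has the same domain and the same core, and it has a compact inverse $G$. Passing to the limit from the core, we see that the domain lies in $H^\gamma$ and that $\re\langle L^hw,w\rangle=h^{2\gamma}[w]^2$. Thus $L^h$ is $m$-accretive and $\|G\|\le1$. Since $C_c^\infty$ is dense in $\mathcal S$, it is also a core.

\smallskip\noindent\textbf{Step \#2:} The spectrum is not empty. Fix an even integer $q>\frac1m+\frac1{2\gamma}$, so that $\mathfrak m^{-q}\in L^1(\R^2)$. Let $\|\cdot\|_{\mathfrak S_q}$ be the Schatten norm. Apply (i) and (iii) to $G_\eps^q$ and to $(G_\eps^*G_\eps)^{q/2}$. As $h\to0$ with $\eps$ fixed,
\[
2\pi h\tr G_\eps^q\to\iint f_\eps^{-q}\,dz\,d\xi,\qquad2\pi h\|G_\eps\|_{\mathfrak S_q}^q\to\iint|f_\eps|^{-q}\,dz\,d\xi\le C,
\]
with $C$ independent of $\eps$. From $G-G_\eps=-GWG_\eps$ we get $\|G-G_\eps\|_{\mathfrak S_q}\le\eps\|G_\eps\|_{\mathfrak S_q}$. By H\"older's inequality, $G^q$ is of trace class and
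\[
|\tr G^q-\tr G_\eps^q|\le\big((1+\eps)^q-1\big)\|G_\eps\|_{\mathfrak S_q}^q .
\]
Letting first $h$ and then $\eps$ tend to zero, we obtain
\[
\lim_{h\to0}2\pi h\tr G^q=I:=\iint(1+|\xi|^{2\gamma}+iz^m)^{-q}\,dz\,d\xi .
\]

Let $s=q-\frac1{2\gamma}>\frac1m$. By scaling and analytic continuation, there are $C_1,C_2>0$ such that
\[
\int_\R(\kappa+|\xi|^{2\gamma})^{-q}d\xi=C_1\kappa^{-s}\quad(\re\kappa>0),\qquad
\int_0^\infty(1+\tau z^m)^{-s}dz=C_2\tau^{-1/m}\quad(|\arg\tau|<\pi).
\]
The half-lines $z>0$ and $z<0$ correspond to $\tau=i$ and $\tau=(-1)^mi$. Therefore
\[
\re I=2C_1C_2\cos\frac\pi{2m}>0,
\]
because $m\ge2$. So $\tr G^q\ne0$ for small $h$. By Lidskii's theorem \cite{Simon}, the trace is the sum of the eigenvalues. Hence $G$ has a nonzero eigenvalue, and $\spec L_1\ne\emptyset$.

\smallskip\noindent\textbf{Step \#3:} The minimum is attained and positive. Let $L_1w=\zeta w$ with $\|w\|_2=1$ and $\re\zeta\le B$. Then $\re\zeta=[w]^2>0$. The function $V=z^m-\im\zeta$ satisfies $iVw=(\re\zeta-A)w$, which is bounded in $H^{-\gamma}$ in terms of $B$. By Lemma \ref{lem:conc}, there is a point $z$ with $m!\,|z|\le M$ and $|z^m-\im\zeta|\le M$. So $|\im\zeta|$ is bounded in terms of $B$. Since the spectrum is discrete, only finitely many eigenvalues satisfy $\re\zeta\le B$. This proves the claim.

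\smallskip\noindent\textbf{Step \#4:} Even $m$. For $|\arg\tau|<\pi$, the forms $\tau^{-1/2}[w]^2+\tau^{1/2}\int z^m|w|^2dz$ are closed and sectorial on a common domain, which is compactly embedded in $L^2$. They define a holomorphic family of type (B) with compact resolvent \cite[Chapter VII]{Kato}. Multiplying by a scalar, we obtain the holomorphic family
\[
S(\tau)=\tau^{-\frac{2\gamma}{m+2\gamma}}(A+\tau z^m).
\]
By dilation, $S(t\tau)$ is unitarily equivalent to $S(\tau)$ for $t>0$.

Fix $\tau_0$ and a disc whose boundary avoids $\spec S(\tau_0)$. For $\tau$ near $\tau_0$, the eigenvalues of $S(\tau)$ in this disc are the zeros of a monic polynomial with coefficients holomorphic in $\tau$. The coefficients are constant along the ray through $\tau_0$, so they are constant. By connectedness, $\spec S(\tau)$ does not depend on $\tau$.

The form realization of $A+iz^m$ is an $m$-accretive restriction of $L_1$, so it equals $L_1$. Comparing $\tau=i$ with $\tau=1$ gives
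\[
\spec L_1=e^{\frac{i\pi\gamma}{m+2\gamma}}\spec(A+z^m),
\]
and \eqref{eq:even} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:3}]
We identify the circle with $X_\ell=[-\pi/\ell,\pi/\ell)$ and extend functions by zero to $\R$. For $\varphi\in C_c^\infty(\R)$ one has $|A\varphi(z)|\le C(1+|z|)^{-1-2\gamma}$. Let $\varphi_\ell$ be the periodization of $\varphi$. By Poisson summation, $A\varphi_\ell$ is the periodization of $A\varphi$, so it differs from $A\varphi$ by $O(\ell^{1+2\gamma})$ on $X_\ell$. Thus
\begin{equation}\label{eq:per}
\mathbf 1_{X_\ell}A\varphi_\ell\to A\varphi\quad\text{in }L^2(\R)\text{ as }\ell\to0 .
\end{equation}
Also, by Taylor's theorem,
\begin{equation}\label{eq:taylor}
\ell^{-m}\big(u(y_j+\ell z)-u(y_j)\big)\to a_jz^m\quad\text{locally uniformly.}
\end{equation}

To prove b), translate so that $y_j=0$. By \eqref{eq:per} and \eqref{eq:taylor}, $\|(\cH_\ell-\zeta)\varphi_\ell\|_2\to\|(L_{a_j}-\zeta)\varphi\|_2$. Since $C_c^\infty$ is a core and $\zeta$ is an eigenvalue, the limit can be made arbitrarily small with $\|\varphi\|_2=1$.

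To prove a), let $V_n(z)=\ell_n^{-m}u(\ell_nz)-\im\zeta_n$. Then $\|V_n^{(m)}\|_\infty=\|u^{(m)}\|_\infty$. Testing the equation with $w_n$ gives $[w_n]^2=\re\zeta_n+o(1)$, and the equation itself then shows that $V_nw_n$ is bounded in $H^{-\gamma}$. So Lemma \ref{lem:conc} applies, with $M$ independent of $n$. Let $Z_n$ be the corresponding set.

If $z\in Z_n$ and $y=\ell_nz$, then $|u^{(r)}(y)|\le M\ell_n$ for $1\le r\le m-1$. By compactness, $y$ lies within $o(1)$ of one of the points $y_j$. Since $u^{(m-1)}$ has a simple zero there, $|y-y_j|\le C\ell_n$. Then $|u(y)-u(y_j)|\le C\ell_n^m$, and the bound $|V_n(z)|\le M$ gives
\[
|\ell_n^{-m}u(y_j)-\im\zeta_n|\le C .
\]
Consequently there are an index $j$ and a subsequence along which $\zeta_n-i\ell_n^{-m}u(y_j)$ converges to some $\zeta$, and
\[
\int_{|z-y_j/\ell_n|\le C}|w_n|^2dz\ge\frac1{2N}.
\]

Translate so that $y_j=0$. The $w_n$ are bounded in $H^\gamma_{\rm loc}$. Along a further subsequence they converge to some $w$, weakly in $L^2(\R)$ and strongly in $L^2_{\rm loc}$. In particular $w\ne0$. We pass to the limit in $\langle(\cH_{\ell_n}-\zeta_n)w_n,\varphi_{\ell_n}\rangle\to0$, using \eqref{eq:per} and \eqref{eq:taylor}, and obtain
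\[
\langle w,A\varphi\rangle+\langle(ia_jz^m-\zeta)w,\varphi\rangle=0\qquad\text{for all }\varphi\in C_c^\infty(\R).
\]
So $w\in D(L_{a_j})$ and $L_{a_j}w=\zeta w$.
\end{proof}

\end{document}
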